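\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\vv}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}


\title[Choosability of $H$-minor-free graphs: a short proof]{A short proof of the Fischer--Steiner bounds on the choosability of $H$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $f_\ell(H)$ for the largest list chromatic number of a graph with no $H$-minor. Fischer and Steiner proved two general lower bounds on this parameter. For fixed $\varepsilon>0$ and large $n$, they read as follows.
\begin{itemize}
\item If $H$ has $n$ vertices and connectivity $\kappa$, then $f_\ell(H)\ge(1-\varepsilon)(n+\kappa)$.
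\item If $H$ is a random graph with $n$ vertices and $\lceil C(\varepsilon)n\log n\rceil$ edges, then $f_\ell(H)\ge(2-\varepsilon)n$ with probability tending to $1$.
\end{itemize}
We derive both bounds from one short first-moment calculation, in which minor models are replaced by vertex labelings. The proof is self-contained and needs no concentration inequality, no pseudo-randomness property and no lemma on clique sums.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and simple. We write $G\succeq H$ when $H$ is a \emph{minor} of $G$, that is, when deletions and edge contractions can turn $G$ into a copy of $H$. Much of the research on coloring graphs with an excluded minor goes back to the following statement from 1943.

\begin{conjecture}[Hadwiger~\cite{hadwiger}]
Every graph of chromatic number at least $t$ has a $K_t$-minor.
\end{conjecture}

This conjecture was recently disproved in a preprint of OpenAI~\cite{openai1}, while Norin and Steiner~\cite{norinsteiner} showed that it holds up to a constant factor. A variant due to Seymour (see~\cite{fischer}) asks, for a given graph $H$ on $\vv(H)$ vertices, whether $\vv(H)-1$ colors suffice for all $H$-minor-free graphs.

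\subsection*{List coloring with an excluded minor}
The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ such that, whenever each vertex of $G$ is given a list of at least $k$ colors, some proper coloring uses at each vertex a color from its list. Let $f_\ell(H)$ be the maximum of $\chi_\ell(G)$ over all $H$-minor-free graphs $G$. The complete graph on $\vv(H)-1$ vertices shows that $f_\ell(H)\ge\vv(H)-1$.

Voigt's planar graphs~\cite{voigt} show that this inequality is strict for $H=K_5$. By pasting many copies of one graph along a clique, Bar\'at, Joret and Wood~\cite{barat} obtained $f_\ell(K_t)\ge\frac43t-O(1)$. Steiner applied their pasting to two cliques joined by a dense random bipartite graph. This gave $f_\ell(K_t)\ge(2-o(1))t$~\cite{steiner}, as well as $f_\ell(K_{s,t})\ge(1-o(1))(2s+t)$ for large $s\le t$ of comparable size~\cite{steiner2}. In the opposite direction, it is now known that $f_\ell(K_t)=O(t)$~\cite{openai2}, see also~\cite{guxu1}.

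Fischer and Steiner~\cite{fischer} extended the lower bounds far beyond complete and complete bipartite graphs. Their two main theorems are the following, where $\kappa(H)$ is the vertex-connectivity of $H$.

\begin{theorem}[\cite{fischer}]\label{thm:conn}
Let $\varepsilon>0$. If $\vv(H)$ is sufficiently large in terms of $\varepsilon$, then
$$f_\ell(H)\ge(1-\varepsilon)(\vv(H)+\kappa(H)).$$
\end{theorem}

\begin{theorem}[\cite{fischer}]\label{thm:random}
Let $\varepsilon>0$. There is $C=C(\varepsilon)>0$ such that a uniformly random graph $H$ with vertex set $\{1,\dots,n\}$ and $\lceil Cn\log n\rceil$ edges has $f_\ell(H)\ge(2-\varepsilon)n$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

\subsection*{Our contribution}
We give a simpler proof of both theorems. To our knowledge, the only earlier proofs of these statements are those in~\cite{fischer}. There, one first establishes a pseudo-randomness property of a random two-clique graph $F$. After discarding large branch sets, one deduces that $F$ has no $H$-minor, and a clique-sum lemma transfers this to the graph $G$ pasted from copies of $F$. That lemma does not apply to sparse $H$. Theorem~\ref{thm:random} therefore needs a second pseudo-randomness property, now for $H$, together with the exclusion of all large induced subgraphs of $H$ as minors of $F$ and an approximate clique-sum lemma.

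We keep the graph $G$, but bound the probability that $G\succeq H$ directly. Three observations replace the intermediate results.
\begin{itemize}
\item There is no need to turn a minor of $G$ into a minor of $F$. From a minor of $G$ we retain only a labeling of $V(F)$, whose classes may be disconnected, empty or large. This removes both clique-sum lemmas, and the arithmetic--geometric mean inequality handles classes of all sizes at once.
\item The same union bound over labelings works when $H$ and $F$ are both random. So no property of a random $H$ has to be proved in advance.
\item The resulting probability is far below $2^{-n}$, where $n=\vv(H)$. It is thus enough that $\chi_\ell(G)$ is large with probability $2^{-n}$, for which Markov's inequality suffices.
\end{itemize}

Several ingredients are inherited. The construction and its list assignment come from~\cite{barat,steiner,fischer}. So does the general plan of a union bound over branch sets. The counts of branch sets avoiding one of the two cliques, and the grouping of small pieces in Section~\ref{sec:random}, follow~\cite{fischer}. Convexity estimates like the one in Lemma~\ref{lem:miss} are classical for complete minors of random graphs, see~\cite{bollobas,fountoulakis}. Closest to ours is an argument of Gu and Xu~\cite[Lemma~2.2]{guxu2}, who recently applied the arithmetic--geometric mean inequality to Steiner's graph. They treat complete $H$ only, first locate many singleton branch sets, and retain both the Chernoff bound and the clique-sum lemma.

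\subsection*{Organization of the paper}
Section~\ref{sec:probab} defines $G$ and contains two short estimates. Theorem~\ref{thm:conn} is proved in Section~\ref{sec:conn} and Theorem~\ref{thm:random} in Section~\ref{sec:random}.

\subsection*{Notation and terminology}
We put $[k]:=\{1,\dots,k\}$, and logarithms are natural. For disjoint $X,Y\subseteq V(H)$, the number of edges of $H$ between $X$ and $Y$ is $\e_H(X,Y)$. About connectivity we use only that all degrees in $H$ are at least $\kappa(H)$, and that deleting fewer than $\kappa(H)$ vertices leaves a non-empty connected graph. Recall that $G\succeq H$ exactly when there are pairwise disjoint non-empty \emph{branch sets} $Z_x\subseteq V(G)$, $x\in V(H)$, each inducing a connected subgraph, such that $G$ has an edge between $Z_x$ and $Z_y$ whenever $xy\in E(H)$.

\section{The construction and two probabilistic lemmas}\label{sec:probab}
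Fix an integer $n\ge3$ and a real number $p\in(0,1)$, and put
$$g:=\lceil pn\rceil,\qquad \gamma:=p^{2+1/p^2}.$$
Let $A$ and $B$ be disjoint non-empty sets with at most $n$ elements each. Their sizes will be chosen later. Starting from the complete graph on $A\cup B$, delete each edge between $A$ and $B$ independently with probability $p$, and call the result $F$.

Let $R:=[|A|+|B|-1]$. Take one copy of this same graph $F$ for each map $c\colon A\to R$, and identify the copies along $A$. We call the resulting graph $G$, and write $B_c$ for the copy of $B$ belonging to $c$. Thus $G$ is determined by $F$, and the cliques $B_c$ are the components of $G-A$.

\begin{lemma}\label{lem:list}
With probability at least $2^{-n}$, we have $\chi_\ell(G)>|A|+|B|-2g$.
\end{lemma}
\begin{proof}
In $F$, the expected number of non-neighbors of a vertex $b\in B$ is $p|A|\le g$. By Markov's inequality, $b$ has fewer than $2g$ non-neighbors with probability at least $\frac12$. These events are independent, so with probability at least $2^{-n}$ they occur for all $b\in B$. Assume that they do.

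Give each vertex of $A$ the list $R$, and each vertex $b\in B_c$ the list
$$R\setminus\{c(a)\mid a\in A,\ ab\notin E(G)\}.$$
Every list has at least $|R|-(2g-1)=|A|+|B|-2g$ colors. Suppose that $G$ has a proper coloring from these lists, and let $c$ be its restriction to $A$. Within $A\cup B_c$, adjacent vertices have different colors because the coloring is proper, and non-adjacent vertices have different colors by the choice of the lists. This requires $|A|+|B|>|R|$ colors, a contradiction.
\end{proof}

The next notion takes the place of minor models in $F$.

\begin{definition}[Labeling]
A \emph{labeling} is any map $\varphi\colon A\cup B\to[n]$. It \emph{realizes} an ordered pair $(x,y)\in[n]^2$ if $F$ has an edge $ab$ with $a\in A$, $b\in B$, $\varphi(a)=x$ and $\varphi(b)=y$. Otherwise it \emph{misses} $(x,y)$.
\end{definition}

\begin{lemma}\label{lem:miss}
Fix a labeling $\varphi$ and a set $P\subseteq[n]^2$ with $|P|\ge g^2$. The events ``$\varphi$ misses $e$'' for $e\in P$ are mutually independent, and their probabilities $\pi_e$ satisfy $\sum_{e\in P}\pi_e\ge\gamma n^2$.
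\end{lemma}
\begin{proof}
Let $E_e$ be the set of pairs $(a,b)\in A\times B$ with $(\varphi(a),\varphi(b))=e$. Then $\varphi$ misses $e$ exactly when all edges corresponding to $E_e$ were deleted, so $\pi_e=p^{|E_e|}$, also if $E_e$ is empty. The sets $E_e$ are pairwise disjoint. This gives independence, and shows that their average size over $e\in P$ is at most $n^2/g^2\le1/p^2$. By the arithmetic--geometric mean inequality,
\[
\sum_{e\in P}p^{|E_e|}\ge|P|\,p^{1/p^2}\ge\gamma n^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}
From now on, $H$ is a graph with vertex set $[n]$. We first record what we retain from an $H$-minor of $G$. This step assumes nothing about $H$ and serves for both theorems.

\begin{definition}[Witness]
A \emph{candidate} is a triple $(X,Y,\varphi)$ consisting of disjoint sets $X,Y\subseteq[n]$ and a labeling $\varphi$. It is a \emph{witness} if $\varphi$ realizes every pair $(x,y)\in X\times Y$ with $xy\in E(H)$.
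\end{definition}

The set of candidates depends on neither $F$ nor $H$, and its size is at most $3^nn^{2n}\le n^{3n}$.

\begin{lemma}\label{lem:witness}
If $G\succeq H$, then there is a set $S\subseteq[n]$ with $|S|\le|A|$ such that, for the vertex set $Y$ of each component of $H-S$, there is a witness $(X,Y,\varphi)$ with $|X|\ge n-|B|$.
\end{lemma}
\begin{proof}
Take branch sets $(Z_x)_{x\in[n]}$ in $G$ and let $S:=\{x\mid Z_x\cap A\ne\emptyset\}$, so that $|S|\le|A|$. Let $Y$ be the vertex set of a component of $H-S$. The union of the sets $Z_y$ with $y\in Y$ is connected and avoids $A$, so it lies in a single clique $B_c$. Identify $G[A\cup B_c]$ with $F$. Let $\varphi$ give a vertex of $A\cup B_c$ the label $x$ if it lies in $Z_x$, and an arbitrary label if it lies in no branch set.

The set $X:=\{x\mid Z_x\cap B_c=\emptyset\}$ is disjoint from $Y$ and has at least $n-|B|$ elements. If $xy\in E(H)$ with $x\in X$ and $y\in Y$, then $G$ has an edge $ab$ with $a\in Z_x$ and $b\in Z_y\subseteq B_c$. Since $a\notin B_c$, we have $a\in A$. Hence $\varphi$ realizes $(x,y)$.
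\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We may assume that $\varepsilon<1$. Put $p:=\varepsilon/5$, and let $n=\vv(H)$ be so large that
$$4g\le\varepsilon n\qquad\text{and}\qquad n^{3n}\exp(-\gamma n^2)<2^{-n}.$$
How large this is depends only on $\varepsilon$. With $\kappa:=\kappa(H)$, it suffices to prove that $f_\ell(H)\ge n+\kappa-4g$. For $\kappa\le g$ this follows from $f_\ell(H)\ge n-1$. Otherwise, construct $G$ with $|A|=\kappa-g$ and $|B|=n-g$.

Suppose that $G\succeq H$, and take $S$ from Lemma~\ref{lem:witness}. As $|S|<\kappa$, the graph $H-S$ is connected. So there is a witness $(X,Y,\varphi)$ with $Y=[n]\setminus S$ and $|X|\ge g$. Each vertex of $X$ has at least $\kappa-|S|\ge g$ neighbors in $Y$, and hence $\e_H(X,Y)\ge g^2$.

Now fix any candidate $(X,Y,\varphi)$ with $\e_H(X,Y)\ge g^2$, and let $P:=\{(x,y)\in X\times Y\mid xy\in E(H)\}$. By Lemma~\ref{lem:miss}, this candidate is a witness with probability $\prod_{e\in P}(1-\pi_e)\le\exp(-\gamma n^2)$. Summing over these candidates gives
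$$\mathbb{P}(G\succeq H)\le n^{3n}\exp(-\gamma n^2)<2^{-n}.$$
By Lemma~\ref{lem:list}, some outcome $G$ is therefore $H$-minor-free and has $\chi_\ell(G)>n+\kappa-4g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}
We repeat the calculation, this time with $H$ random as well.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We may assume that $\varepsilon<1$. Put $p:=\varepsilon/9$, $C:=2/\gamma$ and $m:=\lceil Cn\log n\rceil$, and let $n$ be so large that $8g\le\varepsilon n$ and $m<\binom n2$. Construct $G$ with $|A|=|B|=n-3g$. Independently of $F$, choose $H$ uniformly among the graphs on $[n]$ with $m$ edges.

If $G\succeq H$, then there is a witness with $|X|,|Y|\ge g$. To see this, take $S$ from Lemma~\ref{lem:witness}. If some component of $H-S$ has at least $g$ vertices, the lemma supplies such a witness. Otherwise, adding components one at a time gives a union $Y$ of components with $g\le|Y|<2g$. As $H-S$ has at least $3g$ vertices, $X:=[n]\setminus(S\cup Y)$ has at least $g$ elements. There are no edges of $H$ between $X$ and $Y$, so $(X,Y,\varphi)$ is a witness for every $\varphi$.

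Now fix any candidate $(X,Y,\varphi)$ with $|X|,|Y|\ge g$. Let $T$ be the number of pairs in $P:=X\times Y$ that $\varphi$ misses. These pairs are determined by $F$, and they are distinct as unordered pairs because $X\cap Y=\emptyset$. The candidate is a witness exactly when none of them is an edge of $H$. Given that $j$ specified pairs are non-edges of $H$, any further pair is an edge with probability
$$\frac{m}{\binom n2-j}\ge q:=\frac{m}{\binom n2}\ge\frac{4\log n}{\gamma n}.$$
Conditionally on $F$, the candidate is thus a witness with probability at most $(1-q)^T$. By Lemma~\ref{lem:miss}, the unconditional probability is at most
$$\mathbb{E}\bigl((1-q)^T\bigr)=\prod_{e\in P}(1-q\pi_e)\le\exp(-q\gamma n^2)\le n^{-4n}.$$
Summing over these candidates gives $\mathbb{P}(G\succeq H)\le n^{-n}$.

By Lemma~\ref{lem:list}, the event $\chi_\ell(G)>2n-8g$ has probability at least $2^{-n}$. It is independent of the event $f_\ell(H)<(2-\varepsilon)n$. If both occur, then $\chi_\ell(G)>f_\ell(H)$, and so $G\succeq H$. Therefore
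$$\mathbb{P}\bigl(f_\ell(H)<(2-\varepsilon)n\bigr)\le2^n\,\mathbb{P}(G\succeq H)\le(2/n)^n,$$
which tends to $0$.
\end{proof}

\end{document}
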